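\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Op{\mathop{\rm Op}\nolimits}
\def\ad{\mathop{\rm ad}\nolimits}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\px{\langle x\rangle}
\def\pxi{\langle\xi\rangle}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\one{\mathbf 1}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title[$p$-evolution equations with variable principal part]{Gevrey well-posedness for $p$-evolution equations with variable principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gevrey well-posedness for $p$-evolution equations on the line whose principal symbol depends on both time and space. Besides a bound on the imaginary part of the symbol, which is one-sided for $p\le3$, we ask that each term of order $\mu$ be $\alpha$-H\"older in time and decay like $|x|^{-\kappa}$, with $\alpha+\kappa\ge(\mu-1)/(p-1)$ and $(\mu,\alpha,\kappa)\ne(p,0,1)$. This range is exact. For every integer order and all other exponents, there is a formally self-adjoint differential operator which is ill-posed in every Gevrey class of index greater than one.
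\end{abstract}

\maketitle

\section{Introduction and main results}

Fix an integer $p\ge2$ and write $D=-i\partial$. The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
Pu=f\quad\text{on }[0,T]\times\R,\qquad u(0)=g,
\end{equation}
for the $p$-evolution operator
\begin{equation}\label{P}
P=D_t+a^w(t,x,D_x).
\end{equation}
Here $a$ is a complex symbol of order $p$ with real principal part. We use the Weyl quantization $a^w$, so that $i(\Im a)^w$ is exactly the skew-adjoint part of $a^w$. For $\theta>1$, data and solutions are taken in the spaces
$$
H^m_{\rho;\theta}=\{u:\ \langle D\rangle^me^{\rho\langle D\rangle^{1/\theta}}u\in L^2(\R)\},\qquad
\mathcal H^\infty_\theta=\bigcup_{\rho>0}H^m_{\rho;\theta}.
$$

Well-posedness in $H^\infty$ requires the imaginary parts of the lower order terms to be small at infinity in a suitable sense, see \cite{ABZ,ABZn}. Gevrey classes enter when their decay is too slow. The case $p=2$ is due to Kajitani and Baba \cite{KB}; see also \cite{Ka} for variable principal parts. For $p=3$, Arias Junior, Ascanelli and Cappiello \cite[Theorem 1]{AAC} considered
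$$
D_t+a_3(t,D_x)+a_2(t,x,D_x)+a_1(t,x,D_x)+a_0(t,x,D_x),
$$
with symbols continuous in $t$ and Gevrey of order $s_0>1$ in $x$. They obtained well-posedness in $\mathcal H^\infty_\theta$ for $s_0\le\theta<1/(2(1-\sigma))$, provided that $a_2$ and its derivatives decay like $\px^{-\sigma}$, $\frac12<\sigma<1$, and that $\Im a_1$ decays like $\px^{-\sigma/2}$. The result was extended to differential operators of any order in \cite{AACM}. Independent decay rates and a vanishing coefficient $a_3(t)$ are treated in \cite{AA}. The upper bound for $\theta$ cannot be increased \cite{AACn}.

In these Gevrey results for $p\ge3$, the principal symbol is independent of $x$, and real parts are required to decay too. The last remark of \cite[Section 5]{AAC} explains why the method used there breaks down when $a_3$ depends on $x$, however fast $\partial_xa_3$ decays. The Sobolev theory is more flexible. It admits a non-decaying coefficient $a_3(t,x)$ of class $C^1$ in time \cite{Ak}, and Cicognani and Colombini \cite{CC1,CC2} observed that decay in $x$ can make up for missing regularity in $t$.

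We treat principal symbols depending on $x$ in the Gevrey setting, and we determine the exact balance between regularity in time and decay in space.

\begin{definition}
Problem \eqref{CP} is well-posed in $\mathcal H^\infty_\theta$ if for all $m\in\R$ and $\rho>0$ there are $\rho',C>0$ such that, for all $g\in H^m_{\rho;\theta}$ and $f\in C([0,T];H^m_{\rho;\theta})$, it has a unique solution $u\in C^1([0,T];H^m_{\rho';\theta})$, and
\begin{equation}\label{energy}
\|u(t)\|^2_{H^m_{\rho';\theta}}\le C\Big(\|g\|^2_{H^m_{\rho;\theta}}+\int_0^t\|f(s)\|^2_{H^m_{\rho;\theta}}\,ds\Big).
\end{equation}
It is locally well-posed if this holds on an interval $[0,\tau]$, where $\tau>0$ may depend on $\rho$.
\end{definition}

\begin{definition}
Let $S^\mu=S^\mu_{1,0}(\R^2)$ be the H\"ormander class. We write $a\in\cG^\mu_\theta$ if $a\in C([0,T];S^\mu)$ and
$$
|\partial_\xi^k\partial_x^\beta a(t,x,\xi)|\le C^{k+\beta+1}(k!\,\beta!)^\theta\pxi^{\mu-k},\qquad k,\beta\ge0.
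$$
For $\alpha\in[0,1]$ and $\kappa\ge0$ we write $b\in\cC^\mu_{\alpha,\kappa}$ if, for all $k,\beta\ge0$ and $t\neq s$,
$$
|\partial_\xi^k\partial_x^\beta b(t,x,\xi)|+\frac{|\partial_\xi^k\partial_x^\beta(b(t,x,\xi)-b(s,x,\xi))|}{|t-s|^\alpha}\le C_{k\beta}\pxi^{\mu-k}\px^{-\kappa}.
$$
A triple $(\mu,\alpha,\kappa)$ with $\mu\le p$ is called admissible if
$$
\alpha+\kappa\ge\frac{\mu-1}{p-1}\qquad\text{and}\qquad(\mu,\alpha,\kappa)\ne(p,0,1).
$$
\end{definition}

\begin{theorem}\label{main}
Let $\theta>1$, and let $P$ be given by \eqref{P}. Suppose that:
\begin{itemize}
\item[(i)] $a\in\cG^p_\theta$, $\Im a$ is bounded in $S^{p-1}$, and $|\partial_\xi\Re a|\ge c|\xi|^{p-1}$ for some $c>0$ and all large $|\xi|$;
\item[(ii)] $a=a_\infty(t,\xi)+b_1+\dots+b_J$, where $b_j\in\cC^{\mu_j}_{\alpha_j,\kappa_j}$ with $(\mu_j,\alpha_j,\kappa_j)$ admissible, and $a_\infty\in\cG^p_\theta\cap\cC^p_{\alpha,0}$ is real, with $\alpha=\max_j\alpha_j$;
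\item[(iii)] for some $\Xi\ge0$ and $\sigma\in[0,1)$,
$$
-C\pxi^2W\le\Im a\le C\pxi^\Xi W,\qquad W=\Big(1+\frac{\pxi^{p-1}}{\px}\Big)^\sigma .
$$
\end{itemize}
Then \eqref{CP} is well-posed in $\mathcal H^\infty_\theta$ if $\theta\Xi<1$, and locally well-posed if $\theta\Xi=1$.
\end{theorem}

For $p\le3$ the lower bound in (iii) follows from (i). Our second theorem shows that admissibility is necessary, even when $\Im a=0$.

\begin{theorem}\label{sharp}
Let $j\in\{2,\dots,p\}$. In each of the two cases below there is a real function $b(t,x)$ with the stated property, such that $a=\xi^p+b(t,x)\xi^j$ satisfies {\rm(i)} for every $\theta>1$, and \eqref{CP} is not locally well-posed in $\mathcal H^\infty_\theta$ for any $\theta>1$.
\begin{itemize}
\item[(a)] Given any non-admissible triple $(j,\alpha,\kappa)$, one can have $b\xi^j\in\cC^j_{\alpha,\kappa}$.
\item[(b)] Given $j=p$ and any nondecreasing $\omega$ with $\omega(s)/s\to\infty$ as $s\to0^+$, one can have $|\partial_x^\beta(b(t,x)-b(s,x))|\le C_\beta\,\omega(|t-s|)$ for all $\beta$.
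\end{itemize}
\end{theorem}

Taking all $\alpha_j=0$ and passing to the usual quantization, we obtain a statement in the form of \cite{AAC}.

\begin{corollary}\label{cor}
Let $P=D_t+\sum_{j=0}^pa_j(t,x,D_x)$ with $a_j\in\cG^j_\theta$. Suppose that $a_p$ is real, that $|\partial_\xi a_p|\ge c|\xi|^{p-1}$ for large $|\xi|$, and that $a_p-a_\infty\in\cC^p_{0,\kappa}$ for some $a_\infty(t,\xi)$ and $\kappa>1$. For $1\le j\le p-1$ suppose that
$$
a_j\in\cC^j_{0,(j-1)/(p-1)},\qquad \Im a_j\le C\pxi^j\px^{-\sigma_j},\quad\sigma_j\in[0,1).
$$
Then the conclusion of Theorem \ref{main} holds with $\Xi=\max_j\{j-(p-1)\sigma_j\}$.
\end{corollary}

\begin{remark}
For $\sigma_j=j\sigma/(p-1)$ we get $\Xi=(p-1)(1-\sigma)$, and the corollary contains \cite[Theorem 1]{AAC} and \cite[Theorem 1]{AACM}. Decay rates of the form $(j-1)/(p-1)$ also appear in the $H^\infty$ theory of \cite{ABZ}. Theorem \ref{sharp} shows that the decay of $\Re a_2$ assumed in \cite{AAC} cannot simply be removed: for $p=3$ and coefficients merely continuous in time, the least possible rate is $\px^{-1/2}$.
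\end{remark}

\begin{remark}
At the other end of the range, no decay of the real part is needed. Consider the operator of KdV--Burgers type
$$
D_t+\tfrac12(a_3D_x^3+D_x^3a_3)+D_xa_2D_x .
$$
Let $a_3(t,x)\ge c>0$ be Lipschitz in $t$ and let $a_2(t,x)$ be $\frac12$-H\"older in $t$, both with values in a Banach space of uniformly Gevrey functions of order $\theta$. Theorem \ref{main} gives well-posedness if $\Im a_2\le C\px^{-\sigma}$ and $2(1-\sigma)\theta<1$. This includes every nonnegative viscosity of that regularity, however degenerate. By Theorem \ref{sharp}(b), the Lipschitz condition on the principal symbol in Theorem \ref{main} cannot be replaced by any weaker modulus of continuity.
\end{remark}

\begin{remark}
The symbol $\xi^p+i\pxi^\Xi$, $0<\Xi<1$, satisfies {\rm(i)--(iii)}, and its solutions obey $|\widehat u(t,\xi)|=e^{t\pxi^\Xi}|\widehat g(\xi)|$. So the bound $\theta\Xi\le1$ is optimal, and only a local result is possible at the endpoint. We do not claim optimality for the time regularity of $a_\infty$ when $\alpha>0$, nor for the lower bound in {\rm(iii)} when $p\ge4$.
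\end{remark}

Let us describe the proof of Theorem \ref{main}. Along a bicharacteristic, $\xi$ varies at the rate $|\partial_xa|\sim|\xi|^p$, which is why a weight $e^{k(t)\langle D\rangle^{1/\theta}}$ cannot be used. The symbol $a$ itself varies only at the rate $\partial_ta$. We therefore measure regularity by a function of the operator, in the spirit of \cite{KN}. As in \cite{CDS}, we first regularize in time at a scale depending on the frequency, here $|\xi|^{1-p}$. A term of class $\cC^\mu_{\alpha,\kappa}$ then changes the regularized symbol at the relative rate
$$
|\xi|^{\mu-1-(p-1)\alpha}\px^{-\kappa}.
$$
The integral of this quantity along a ray of speed $|\xi|^{p-1}$ is bounded precisely when the triple is admissible.

At frequency $1/h$ we use the change of variable
$$
y=e^{nQ(t)}v,\qquad Q=(q-\psi)^w(t,x,hD),\qquad n=rh^{-1/\theta}.
$$
The symbol $q$ is almost conserved by the evolution. The small correction $\psi$, a variant of the weights of \cite{KB,AAC}, absorbs both the defect of conservation and $\Im a$. We find that $\|y(t)\|_{L^2}$ does not increase, and we then sum over dyadic frequencies.

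Section \ref{S2} collects the tools from pseudodifferential calculus, including a conjugation theorem whose proof is given in the Appendix. We construct $q$ and $\psi$ in Section \ref{S3} and prove the energy estimate in Section \ref{S4}. Section \ref{S5} contains the proofs of Theorem \ref{main} and Corollary \ref{cor}, and Section \ref{S6} that of Theorem \ref{sharp}.

\section{Pseudodifferential operators and their exponentials}\label{S2}

From now on $D=D_x$, and $\|\cdot\|$ denotes the norm of $L^2(\R)$ or the corresponding operator norm.

\begin{lemma}\label{cont}
Let $a\in\cG^p_\theta$ and $A(t)=a^w(t,x,D)$. There is $\rho_0>0$ with the following property. If $\varphi$ is real and $|\varphi(\xi)-\varphi(\xi')|\le\rho_0|\xi-\xi'|^{1/\theta}$, then
$$
e^{\varphi(D)}A(t)e^{-\varphi(D)}:H^{m+p}\to H^m
$$
is bounded uniformly in $\varphi$ and is continuous in $t$, for every $m$.
\end{lemma}

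\begin{proof}
Put $\Pi_k=\one_{[k,k+1)}(D)$, $k\in\Z$. If $Y=\Pi_kY\Pi_l$, then $\|[D,Y]\|\ge(|k-l|-1)\|Y\|$. Hence, for $k\ne l$,
$$
(|k-l|-1)^\beta\|\Pi_kA\Pi_l\|\le\|(\partial_x^\beta a)^w\Pi_l\|\le C^{\beta+1}\beta!^\theta\langle l\rangle^p .
$$
Optimizing in $\beta$ gives, for some $\rho_0>0$ and all $k,l$,
\begin{equation}\label{offdiag}
\|\Pi_kA\Pi_l\|\le C\langle l\rangle^pe^{-2\rho_0|k-l|^{1/\theta}}.
\end{equation}
Schur's test yields the bound. It also yields continuity, because $\langle l\rangle^{-p}\|\Pi_k(A(t)-A(s))\Pi_l\|\to0$ as $s\to t$, uniformly in $k,l$.
\end{proof}

Let $h>0$ be small and put $\Op(b)=b^w(x,hD)$. A \emph{weight} is a positive function $w(x)$, possibly depending on $h$, such that $|\partial^\beta w|\le C_\beta w$ and $w(x)\le C\langle x-x'\rangle^Cw(x')$ uniformly in $h$. We write $b\in S(w)$ if $|\partial^\gamma_{x,\eta}b|\le C_\gamma w$ for all $\gamma$. We write $b\in G$ if $|\partial^\gamma_{x,\eta}b|\le C^{|\gamma|+1}|\gamma|!^\theta$. All these bounds are uniform in $h$, and in $t$ when it is present. Uniform Gevrey bounds are preserved by products, by compositions, and by inversion of a function whose derivative stays away from zero \cite{Ko}.

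We recall some standard facts from \cite[Sections 18.4--18.6]{H} and \cite[Chapter 4]{Z}. One has $\Op(b_1)\Op(b_2)=\Op(b_1\#b_2)$. If the derivatives of order $K$ of $b_i$ belong to $S(w_i)$, then
\begin{equation}\label{moyal}
b_1\#b_2-\sum_{k<K}h^kB_k(b_1,b_2)\in S(h^Kw_1w_2).
\end{equation}
Here $B_k$ is bilinear, with constant coefficients, in the derivatives of order exactly $k$ of $b_1$ and $b_2$. The first two terms are $B_0=b_1b_2$ and $2iB_1=\partial_\eta b_1\partial_xb_2-\partial_xb_1\partial_\eta b_2$. We set $[b_1,b_2]_\#=b_1\#b_2-b_2\#b_1$.

For $b\in S(w)$ we have
\begin{align}
|\langle\Op(b)y,y\rangle|&\le C\|w^{1/2}y\|^2,\label{CV}\\
\langle\Op(b)y,y\rangle&\ge-Ch^2\|w^{1/2}y\|^2\qquad\text{if }b\ge0.\label{FP}
\end{align}
For $w=1$ these are the Calder\'on--Vaillancourt and Fefferman--Phong inequalities. The general case follows from $w^{-1/2}\#b\#w^{-1/2}-b/w\in S(h^2)$.

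\begin{theorem}\label{conj}
Let $q,b\in G$, $Q=\Op(q)$, $B=\Op(b)$ and $\ad_qb=[q,b]_\#$. Then
\begin{equation}\label{iterated}
|\partial^\gamma\ad_q^kb|\le C^{k+|\gamma|+1}h^k(k+|\gamma|)!^\theta\qquad\text{for all }k,\gamma.
\end{equation}
Moreover, there is $r_0>0$ such that for every $K$, all small $h$ and $0\le s\le r_0h^{-1/\theta}$,
\begin{equation}\label{expansion}
\Big\|e^{sQ}Be^{-sQ}-\sum_{k<K}\frac{s^k}{k!}\Op(\ad_q^kb)\Big\|\le C_K(sh)^K.
\end{equation}
The constants $C$ and $r_0$ depend only on $\theta$ and on the bounds of $q$ and $b$ in $G$.
\end{theorem}

\begin{lemma}\label{compare}
Let $q_1,q_2\in G$ satisfy $\Re q_1\le\Re q_2-\frac1{10}$, and put $Q_i=\Op(q_i)$. With $r_0$ as above, $\|e^{nQ_1}e^{-nQ_2}\|\le1$ for small $h$ and $0\le n\le r_0h^{-1/\theta}$.
\end{lemma}

\begin{proof}
By \eqref{expansion}, the function $y(s)=e^{sQ_1}e^{-sQ_2}y_0$ satisfies
$$
y'=(Q_1-e^{sQ_1}Q_2e^{-sQ_1})y=\big(Q_1-Q_2+O(h^{1-1/\theta})\big)y .
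$$
By \eqref{FP}, $\Re\langle y',y\rangle\le0$ for small $h$.
\end{proof}

\section{Change of variables}\label{S3}

In Sections \ref{S3}--\ref{S5} we assume (i)--(iii) and $\theta\Xi\le1$. The reflection $x\mapsto-x$ preserves these hypotheses, so it is enough to describe the construction for positive frequencies.

Let $\iota=\pm1$ be the sign of $\partial_\xi\Re a$ for large positive $\xi$. We may suppose that also $\iota\partial_\xi a_\infty\ge c\xi^{p-1}$ for large $\xi$, with some $c>0$. If $\kappa_j>0$ whenever $\mu_j=p$, this follows by letting $x\to\infty$ in (i). Otherwise $\alpha=1$. In that case we replace $a_\infty$ by $\Re a(0,0,\xi)$ and count the difference, which lies in $\cC^p_{1,0}$, among the $b_j$.

It follows that $\iota\Re a$ and $\iota a_\infty$ lie between $C_*^{-1}\xi^p$ and $C_*\xi^p$ for large $\xi$. Fix $\Lambda\ge2$ with $\Lambda^p\ge C_*^2$, and put $I_l=[\Lambda^{-l},\Lambda^l]$.

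\subsection{The auxiliary operator}
Choose $\zeta:\R\to I_8$ such that $\zeta(\eta)=\eta$ on $I_7$, $0\le\zeta'\le1$, and $\zeta'$ is a compactly supported Gevrey function of order $\theta$. Set
$$
\fa(t,x,\eta)=h^pa\big(t,x,\zeta(\eta)/h\big)+\iota(\eta-\zeta(\eta)),\qquad A_h(t)=h^{-p}\Op(\fa),\qquad R=h^{1-p}.
$$
Define $\fa_\infty$ from $a_\infty$ in the same way, and let $\fb=\fa-\fa_\infty$. For small $h$ and some $c_0>0$ we have, on all of $\R^2$,
\begin{equation}\label{model}
\fa-\iota\eta,\ \fa_\infty-\iota\eta\in G,\qquad \Im\fa\in S(h),\qquad \iota\partial_\eta\Re\fa\ge c_0,\quad \iota\partial_\eta\fa_\infty\ge c_0 .
\end{equation}

Extend these symbols to $t\in\R$ by their values at $0$ and $T$. Fix $\varrho\in C_0^\infty(-1,1)$ with $\varrho\ge0$ and $\int\varrho=1$, and denote by a tilde the convolution in $t$ with $R\varrho(Rt)$. Then \eqref{model} also holds for $\tilde\fa$ and $\tilde\fa_\infty$, and $R^{-1}\partial_t\tilde\fa$, $R^{-1}\partial_t\tilde\fa_\infty$ belong to $G$. Moreover,
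$$
\tilde\fb\in S(w_0),\qquad w_0=\sum_jh^{p-\mu_j}\px^{-\kappa_j}\le J.
$$
Admissibility enters through the next lemma. Note that (iii) remains true if $\sigma$ is increased.

\begin{lemma}\label{weights}
After increasing $\sigma<1$, there are $\nu>1$ and positive numbers $\omega_h,\epsilon_h$, with $\epsilon_h\to0$ as $h\to0$, such that the weight
$$
w=1+(R/\px)^\sigma+\epsilon_hR\px^{-\nu}
$$
satisfies $R\omega_hw_0\le Cw$ and
$$
\fa_\infty-\tilde\fa_\infty,\ R^{-1}\partial_t\tilde\fa_\infty\in S(\omega_h),\qquad
\fb-\tilde\fb,\ R^{-1}\partial_t\tilde\fb\in S(w/R).
$$
\end{lemma}

\begin{proof}
Let $|t-s|\le1/R$. The symbols $a$ and $a_\infty$ are uniformly continuous in $t$ in each seminorm of $S^p$. Summing the moduli of continuity with rapidly decreasing coefficients, we find $d_h\to0$ such that $\fa_\infty(t)-\fa_\infty(s)$ and $\fb(t)-\fb(s)$ lie in $S(d_h)$. By (ii), these two differences also lie in $S(R^{-\alpha})$ and $S(w_1)$ respectively, where
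$$
Rw_1=\sum_jR^{e_j}\px^{-\kappa_j},\qquad e_j=\frac{\mu_j-1}{p-1}-\alpha_j\le\min\{\kappa_j,1\}.
$$
Put $\omega_h=\min\{d_h,R^{-\alpha}\}$. Then $\omega_hw_0\le C\min\{d_h,w_1\}$.

The four symbols in the statement are integrals of the above differences against $\varrho$ or $\varrho'$. So it remains to show that $R\min\{d_h,w_1\}\le Cw$. If $e_j<1$, then $R^{e_j}\px^{-\kappa_j}\le1+(R/\px)^\sigma$ as soon as $\sigma\ge e_j$. If $e_j=1$, then $\mu_j=p$ and $\alpha_j=0$, so $\kappa_j>1$. In this case, for $1<\nu<\kappa_j$,
$$
R\min\{d_h,\px^{-\kappa_j}\}\le d_h^{1-\nu/\kappa_j}R\px^{-\nu}.\qedhere
$$
\end{proof}

\subsection{An almost conserved symbol}
Choose $\phi\in G$, a function of one variable, with $0\le\phi\le1$, $\phi=0$ on $I_3$ and $\phi=1$ outside $I_4$. By \eqref{model}, $\tilde\fa_\infty(t,\cdot)$ is a diffeomorphism of $\R$. We may thus define
$$
F(t,\cdot)=\phi\circ\tilde\fa_\infty(t,\cdot)^{-1},\qquad q_0=F(t,\Re\tilde\fa).
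$$
The functions $F$ and $R^{-1}\partial_tF$ are uniformly Gevrey in the second variable, and $\partial_tF\in S(R\omega_h)$.

The number $\tilde\fa_\infty(t,\cdot)^{-1}(\Re\tilde\fa(t,x,\eta))$ increases with $\eta$. By the choice of $\Lambda$, it lies in $[\eta/\Lambda,\Lambda\eta]$ when $\eta\in I_6$. Hence
\begin{equation}\label{q0}
0\le q_0\le1,\qquad q_0=0\ \text{ for }\eta\in I_2,\qquad q_0=1\ \text{ for }\eta\notin I_5 .
\end{equation}

\begin{proposition}\label{invariant}
There is a complex symbol $q$, of class $C^1$ in $t$, such that $q\in G$, $R^{-1}\partial_tq\in G$, $q-q_0\in S(h)$ and
$$
\partial_tq+ih^{-p}[\fa,q]_\#\in S(w).
$$
\end{proposition}

\begin{proof}
We use the formal expression for the symbol of a function of an operator, cf.\ \cite{GS}. For the moment let $h$ be a formal parameter, let $\star=\sum h^kB_k$, and let $c=c'+ihc''$ with $c',c''$ real and smooth. For $X\in\R^2$, let $\pi_{kl}(X)$ be the coefficient of $h^k$ in
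$$
\frac1{l!}(c-z)^{\star l}(X)\Big|_{z=c'(X)}.
$$
It is a universal polynomial in the derivatives of $c'$ of positive order and the derivatives of $c''$ of any order. Every factor $c'-z$ must be differentiated in order to contribute, so $\pi_{kl}=0$ for $l>2k$. For a smooth function $F$ put
$$
q_k=\sum_{l\le2k}\pi_{kl}F^{(l)}(c').
$$

We claim that $\sum h^kq_k$ commutes with $c$ under $\star$. If $F$ is a polynomial, Taylor's formula shows that this series is $F$ evaluated at $c$ in the associative algebra defined by $\star$, so the claim holds. In general, each coefficient of the commutator at $X$ is a finite linear combination of the numbers $F^{(l)}(c'(X))$, with coefficients independent of $F$. It vanishes for polynomials, and hence for all $F$.

Now take $c'=\Re\tilde\fa$, $c''=h^{-1}\Im\tilde\fa\in S(1)$ and $F=F(t,\cdot)$, and set $q=\sum_{k<p}h^kq_k$. Then $q-q_0\in S(h)$. The claim and \eqref{moyal} give
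\begin{equation}\label{commutes}
[\tilde\fa,q]_\#\in S(h^p).
\end{equation}

Each factor $c''$ in $q$ comes with its own factor $h$. Thus $q=\Phi(t,\mathcal J\tilde\fa)$, where $\mathcal J$ denotes a finite jet of the real and imaginary parts. The function $\Phi$ is linear in the $F^{(l)}(t,\Re\tilde\fa)$, and polynomial in $h$ and in the other entries of the jet. In particular $q$ and $R^{-1}\partial_tq$ belong to $G$.

On functions of $\eta$ alone, $\star$ is the ordinary product. Hence $\Phi(t,\mathcal J\tilde\fa_\infty)=F(t,\tilde\fa_\infty)=\phi(\eta)$, and
$$
q-\phi(\eta)=\Big(\int_0^1\nabla\Phi\big(t,\mathcal J\tilde\fa_\infty+s\mathcal J\tilde\fb\big)\,ds\Big)\cdot\mathcal J\tilde\fb .
$$
The integral belongs to $S(1)$, and its time derivative belongs to $S(R\omega_h+w)$. By Lemma \ref{weights},
$$
q-\phi\in S(w_0),\qquad\partial_tq\in S\big(w+(R\omega_h+w)w_0\big)\subset S(w).
$$
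Finally,
$$
[\fa,q]_\#=[\tilde\fa,q]_\#+[\fa_\infty-\tilde\fa_\infty,q-\phi]_\#+[\fb-\tilde\fb,q]_\# .
$$
By \eqref{commutes} and \eqref{moyal}, the three terms lie in $S(h^p)$, $S(h\omega_hw_0)$ and $S(hw/R)$. Since $h/R=h^p$, all of them lie in $S(h^pw)$.
\end{proof}

\subsection{The correction}

\begin{lemma}\label{escape}
For every $M>0$ there are $\tau,h_0>0$ with the following property. For $h\le h_0$ and $t_0\in[0,T]$ there is a real function $\psi(t,x)$ such that, for $t_0\le t\le t_0+\tau$,
$$
|\psi|\le\tfrac1{10},\qquad \partial_t\psi+R\,\partial_\eta\Re\fa\,\partial_x\psi\ge Mw .
$$
Moreover $\partial_t\psi$ is a constant independent of $h$, $\partial_x\psi\in S(w/R)$, and $\psi\in G$ with bounds independent of $M$.
\end{lemma}

\begin{proof}
For $0<\delta<1$ and $\delta R\ge1$ put
$$
w_\delta=(R/\px)^\sigma\langle x/(\delta R)\rangle^{-2}+\epsilon_hR\px^{-\nu}.
$$
Then $w_\delta\in S(w)$, $w\le2(w_\delta+\delta^{-1})$ and $R^{-1}\int_\R w_\delta\le C(\delta^{1-\sigma}+\epsilon_h)$. Define
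$$
\psi=2M\Big(\frac{t-t_0}\delta+\frac\iota{c_0R}\int_0^xw_\delta(x')\,dx'\Big).
$$
The lower bound follows from \eqref{model}. We get $|\psi|\le\frac1{10}$ by choosing first $\delta$, and then $\tau$ and $h_0$, small. The function $\partial_x\psi$ is holomorphic in $|\Im x|<\frac12$. There it is bounded by $CM(R^{\sigma-1}+\epsilon_h)$, which is at most $1$ for small $h$. Cauchy's inequalities give the last assertion.
\end{proof}

\section{Energy estimate for the auxiliary problem}\label{S4}

The operator $A_h(t)-\iota RD$ is bounded on every Sobolev space and is continuous in $t$. So the equation $\partial_tv=-iA_hv$ has a propagator $S_h(t,t_0)$, which preserves these spaces. Put
$$
\Delta_h=\one_{[1,2)}(hD),\qquad\chi_l=\one_{I_l}(hD).
$$

\begin{proposition}\label{shell}
There is $r_0>0$ such that for every $r\in(0,r_0]$ there are $\tau,h_0>0$ for which
$$
\|S_h(t,t_0)\Delta_h\|\le e^{n/2},\qquad\|(1-\chi_6)S_h(t,t_0)\Delta_h\|\le e^{-n/2},\qquad n=rh^{-1/\theta},
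$$
whenever $h\le h_0$ and $0\le t-t_0\le\tau$. If $\theta\Xi<1$, then $\tau$ does not depend on $r$.
\end{proposition}

\begin{proof}
Let $M$ be a constant to be chosen, take $\psi$ from Lemma \ref{escape}, and put $Q=\Op(q-\psi)$. Throughout the proof $h$ is small, depending on $M$ and $r$. Let $v=S_h(t,t_0)\Delta_hv_0$ and $y=e^{nQ}v$.

\emph{Conjugation.} We have
$$
(\partial_te^{nQ})e^{-nQ}=\int_0^ne^{sQ}Q'e^{-sQ}\,ds,\qquad
e^{nQ}A_he^{-nQ}=A_h+\int_0^ne^{sQ}[Q,A_h]e^{-sQ}\,ds .
$$
Therefore
\begin{equation}\label{yeq}
\partial_ty=-iA_hy+\int_0^ne^{sQ}Ze^{-sQ}y\,ds,\qquad Z=Q'+i[A_h,Q]=\Op(z).
\end{equation}
By \eqref{moyal}, $ih^{-p}[\fa,\psi]_\#-R\,\partial_\eta\fa\,\partial_x\psi\in S(hw)$. Proposition \ref{invariant} and Lemma \ref{escape} then give
$$
z\in S(w),\qquad\Re z\le-(M-C_0)w,
$$
with $C_0$ independent of $M$. Next,
$$
h^pz=h^p\partial_t(q-\psi)+i[\fa-\iota\eta,q-\psi]_\#+\iota h\,\partial_x(q-\psi).
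$$
By \eqref{iterated}, both $q-\psi$ and $h^pz$ thus have bounds in $G$ that are independent of $M$ once $h$ is small. So Theorem \ref{conj} applies to them with $r_0$ independent of $M$.

Choose $K$ with $K(1-1/\theta)>p$ and expand $e^{sQ}Ze^{-sQ}$ by \eqref{expansion}. The remainder has norm $O(h^{-p}(nh)^K)=o(1)$. For $1\le k<K$ the $k$-th term has its symbol in $S((nh)^kw)$, and $nh\to0$. Since $w\ge1$, \eqref{CV} and \eqref{FP} yield
\begin{equation}\label{Zest}
\Re\langle e^{sQ}Ze^{-sQ}y,y\rangle\le-(M-C_0-1)\|w^{1/2}y\|^2,\qquad0\le s\le n.
\end{equation}

\emph{The imaginary part.} We have $\Re\langle-iA_hy,y\rangle=\langle\Op(d)y,y\rangle$, where $d=h^{-p}\Im\fa\in S(h^{-p})$. By (iii),
$$
-Ch^{-2}w\le d\le C_1h^{-\Xi}w .
$$
Interpolation between the $C^0$ and $C^l$ norms on unit squares gives, for every $l>|\gamma|$,
$$
|\partial^\gamma d|\le C_l(h^{-2}w)^{1-|\gamma|/l}h^{-p|\gamma|/l}.
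$$
Hence $d\in S(h^{-2-\varepsilon}w)$ for every $\varepsilon>0$. Take $\varepsilon<1/\theta$ and apply \eqref{FP} to the nonnegative symbol $h^{2+\varepsilon}(C_1h^{-\Xi}w-d)\in S(w)$. We obtain
\begin{equation}\label{dest}
\langle\Op(d)y,y\rangle\le(C_1h^{-\Xi}+Ch^{-\varepsilon})\|w^{1/2}y\|^2\le(C_1h^{-\Xi}+n)\|w^{1/2}y\|^2 .
\end{equation}

\emph{Conclusion.} By \eqref{yeq}--\eqref{dest},
$$
\frac12\frac d{dt}\|y\|^2\le\big(C_1h^{-\Xi}-(M-C_0-2)n\big)\|w^{1/2}y\|^2 .
$$
We choose $M=C_0+3$ if $\theta\Xi<1$, and $M=C_0+2+C_1/r$ if $\theta\Xi=1$. This choice fixes $\tau$, and for small $h$ it gives $\|y(t)\|\le\|y(t_0)\|$.

Take $\phi_1(\eta),\phi_2(\eta)\in G$ with values in $[0,1]$, such that $\phi_1=0$ on $[1,2]$, $\phi_1=1$ outside $I_2$, $\phi_2=0$ on $I_5$ and $\phi_2=1$ outside $I_6$. By \eqref{q0}, $\phi_2\le q_0\le\phi_1$. So for small $h$
$$
\phi_2-\tfrac14+\tfrac1{10}\le\Re(q-\psi)\le\phi_1+\tfrac14-\tfrac1{10}.
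$$
After decreasing $r_0$, again independently of $M$, Lemma \ref{compare} gives
$$
\|e^{n(\phi_2(hD)-1/4)}v(t)\|\le\|y(t)\|\le\|y(t_0)\|\le\|e^{n(\phi_1(hD)+1/4)}\Delta_hv_0\|\le e^{n/4}\|v_0\| .
$$
Both estimates follow.
\end{proof}

\section{Gevrey well-posedness for the Cauchy problem}\label{S5}

\begin{proof}[Proof of Theorem \ref{main}]
Write $A=a^w$, $N=1/h$ and $E_N(t,s)=\chi_7S_h(t,s)\Delta_h$. The Weyl symbols of $A$ and $A_h$ coincide for $\xi$ in the interval $NI_7$. The interaction of two frequencies under a Weyl operator involves only the symbol at their midpoint, so $\chi_7A\chi_6=\chi_7A_h\chi_6$. Hence
\begin{equation}\label{error}
(\partial_t+iA)E_N=i(1-\chi_7)A\chi_6S_h\Delta_h+i(A\chi_7-\chi_7A_h)(1-\chi_6)S_h\Delta_h .
\end{equation}

We may decrease $\rho$, so let $\rho\le\min\{\rho_0/2,r_0\}$. Put $C_2=(2\Lambda^7)^{1/\theta}$, so that $\pxi^{1/\theta}\le C_2N^{1/\theta}$ on $NI_7$. Apply Lemma \ref{cont} with $\varphi=\rho\pxi^{1/\theta}$, and also with
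$$
\varphi=\rho\pxi^{1/\theta}+\tfrac12\rho_0\,{\rm dist}(\xi,NI_6)^{1/\theta}.
$$
For the operator norms from $L^2$ to $H^m_{\rho;\theta}$ we get
\begin{align*}
\|A\chi_7\|+\|\chi_7A_h\|&\le CN^{m+p}e^{C_2\rho N^{1/\theta}},\\
\|(1-\chi_7)A\chi_6\|&\le CN^{m+p}e^{(C_2\rho-c_1)N^{1/\theta}},
\end{align*}
with $c_1>0$ independent of $\rho$.

Decrease $\rho$ so that $(C_2+1)\rho<\min\{c_1,r_0/2\}$, and set $\rho'=\rho/(4C_2)$. We use the first estimate of Proposition \ref{shell} with $r=\rho$ and the second with $r=r_0$. Let $\tau$ be the smaller of the two resulting times. For $N\ge N_0$ and $0\le t-s\le\tau$, we find from \eqref{error} that
\begin{equation}\label{summable}
\begin{aligned}
\|(\partial_t+iA)E_N\|_{L^2\to H^m_{\rho;\theta}}&\le Ce^{-cN^{1/\theta}},\\
\|E_N\|_{H^m_{\rho;\theta}\to H^{m+p}_{\rho';\theta}}&\le CN^pe^{-\rho N^{1/\theta}/4},
\end{aligned}
\end{equation}
for some $c>0$.

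Let $E(t,s)$ be the sum of $\one_{(-N_0,N_0)}(D)$, of the $E_N$ with $N=2^kN_0$, $k\ge0$, and of their analogues for negative frequencies. Then $E(s,s)=I$. By \eqref{summable} and Lemma \ref{cont}, the operators
$$
E(t,s):H^m_{\rho;\theta}\to H^{m+p}_{\rho';\theta},\qquad
\mathcal R(t,s)=(\partial_t+iA(t))E(t,s):H^m_{\rho;\theta}\to H^m_{\rho;\theta}
$$
are uniformly bounded and strongly continuous for $0\le t-s\le\tau$. The Volterra equation
$$
f_1(t)+\int_0^t\mathcal R(t,s)f_1(s)\,ds=if(t)-\mathcal R(t,0)g
$$
therefore has a solution $f_1\in C([0,\tau];H^m_{\rho;\theta})$. The function
$$
u(t)=E(t,0)g+\int_0^tE(t,s)f_1(s)\,ds
$$
belongs to $C^1([0,\tau];H^m_{\rho';\theta})$ and solves \eqref{CP}. Gronwall's inequality for $f_1$ gives \eqref{energy}.

The construction works from any initial time. If $\theta\Xi<1$, then $\tau$ is independent of $\rho$. We then reach $T$ in finitely many steps, decreasing the radius at each step.

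For uniqueness, note that $-\overline a(T-t,x,\xi)$ also satisfies (i)--(iii). Hence $\partial_tv+iA^*v=0$ can be solved backwards from any time $t_1$, with any datum $v(t_1)\in H^0_{1;\theta}$, over an interval of fixed length $\tau_1$. If $Pu=0$ and $u(0)=0$, then $\langle u,v\rangle$ is constant in time. By density $u(t_1)=0$ for $t_1\le\tau_1$, and iteration gives $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $a^L=\sum a_j$. Take a Gevrey function $\chi$ of order $\theta$, supported in $[-1,1]$ and equal to $1$ near $0$, and put
$$
a(t,x,\xi)=\frac1{2\pi}\,Os\text{-}\!\iint e^{-iy\vartheta}\chi(\vartheta/\pxi)\,a^L(t,x+y,\xi-\vartheta/2)\,dy\,d\vartheta .
$$
Without the cutoff, this would be the Weyl symbol of $a^L(t,x,D)$. On the support of the amplitude, $\langle\xi-\vartheta/2\rangle$ is comparable to $\pxi$. The oscillatory integral is bounded by a fixed number of $(y,\vartheta)$-derivatives of the amplitude. Differentiating under the integral sign, we see that $a\in\cG^p_\theta$.

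The operator $\mathcal K=a^L(t,x,D)-a^w$ satisfies \eqref{offdiag}, by the same proof. In addition, $\Pi_k\mathcal K\Pi_l=0$ when $|k|+|l|$ is large and $|k-l|\le c(|k|+|l|)$, for a small $c>0$. So $\mathcal K$ and $\mathcal K^*$ map $L^2$ into $H^m_{\rho;\theta}$ for small $\rho$, continuously in $t$. In the preceding proof such a term only adds $i\mathcal KE$ to $\mathcal R$, and likewise for the adjoint problem. It is therefore enough to check (i)--(iii) for $a$.

By the usual symbolic calculus, the map $a^L\mapsto a$ fixes symbols independent of $x$, and it changes a symbol of $\cC^\mu_{0,\kappa}$ by an element of $\cC^{\mu-1}_{0,\kappa}$. Also, $a_\infty=\lim_{x\to\infty}a_p$ is real and lies in $\cG^p_\theta$. This gives (i), and (ii) with all $\alpha_j=0$. For $\sigma$ close to $1$ and $1\le j\le p-1$ we have
$$
|a_j|\le C\pxi W,\qquad\pxi^j\px^{-\sigma_j}\le\pxi^\Xi W,
$$
and also $|a-a^L|\le C(W+\pxi^{p-1}\px^{-\kappa})\le C\pxi^\Xi W$. These bounds give (iii).
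\end{proof}

\section{Ill-posedness outside the admissible range}\label{S6}

To prove Theorem \ref{sharp} we construct a small real coefficient which travels with a wave packet and carries it from frequency $N$ to frequency $KN$. We use two mechanisms, known in physics as autoresonance and ladder climbing \cite{MFZ}. Resonant potentials were used to produce growth of Sobolev norms by Bourgain \cite{B}.

Fix a real cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, which is Gevrey of every order $\theta>1$. In this section $K\ge2$ is a fixed integer, $N\to\infty$ through the integers, and $R=N^{p-1}$. The symbols $O$ and $o$ may depend on $K$. The constants $C$ and $C_\beta$ depend neither on $K$ nor on $N$. They satisfy $C_\beta\le C(\theta)^{\beta+1}\beta!^\theta$ for every $\theta>1$.

We introduce a rate $\gamma$. In case (a) we take $\gamma=N^\varepsilon$, with $0<\varepsilon\le\frac14$ to be fixed later. In case (b), $\gamma\ge1$ is arbitrary but independent of $N$.

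\begin{proposition}\label{block}
There are times $T_N\le C_K/\gamma$, real smooth functions $b_N(t,x)$ supported in $0\le t\le T_N$, and continuous, piecewise $C^1$ functions $U_N:[0,T_N]\to\mathscr S(\R)$ such that
\begin{equation}\label{residual}
\int_0^{T_N}\big\|\big(D_t+D^p+(b_N\xi^j)^w\big)U_N\big\|\,dt\to0,
\end{equation}
$\|U_N(0)\|\to1$, $\|U_N(T_N)\|\to1$, and
\begin{equation}\label{transfer}
\|\one_{\{|D|>2N\}}U_N(0)\|+\|\one_{\{|D|<KN/2\}}U_N(T_N)\|\to0 .
\end{equation}
In case {\rm(a)} there is a function $\lambda(t)\in[N,KN]$ such that
\begin{equation}\label{boundsa}
\begin{gathered}
|\partial_x^\beta b_N|\le C_\beta\gamma\lambda^{1-j},\qquad|\partial_t\partial_x^\beta b_N|\le C_\beta C_K\gamma N^{1-j}R,\\
\px\le C\lambda^{p-1}/\gamma\quad\text{wherever }b_N\ne0 .
\end{gathered}
\end{equation}
In case {\rm(b)}, with $L=N^{(p-2)/3}$,
\begin{equation}\label{boundsb}
|\partial_x^\beta b_N|\le C_\beta\gamma L/R,\qquad|\partial_t\partial_x^\beta b_N|\le C_\beta C_K\gamma .
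\end{equation}
\end{proposition}

\subsection{An accelerated well}
We first prove the proposition in case (b), and in case (a) with $p\le3$. In the latter case we put $L=1$. Let
$$
\lambda=Ne^{\gamma t},\qquad T_N=\frac{\log K}\gamma,\qquad X(t)=\int_0^tp\lambda^{p-1}\,ds,\qquad y=x-X(t),
$$
and define
$$
b=\lambda^{-j}\chi(y/L)V,\qquad V=\gamma\lambda\Big(\frac{y^2}L-y\Big).
$$
Define $\ell(t)>0$ and $\Omega(t)$ by
$$
\Omega=\binom p2\frac{\lambda^{p-2}}{\ell^2}=\frac{\gamma\lambda\ell^2}L .
$$
Then $\ell\asymp N^{(p-3-\varepsilon)/4}$ in case (a), and $\ell\asymp LN^{-1/4}$ in case (b). In both cases each of the quantities
\begin{equation}\label{small}
\frac\ell L,\qquad\frac1{\lambda\ell},\qquad\frac\gamma\Omega,\qquad\frac{\gamma L}R,\qquad\frac{\gamma N\ell L}R
\end{equation}
is $O(N^{-c})$ for some $c>0$.

We look for $U_N$ in the form
$$
U_N=e^{i\Theta(t)+i\lambda y}\ell^{-1/2}\Psi(t,z),\qquad z=y/\ell,\qquad\Theta'=\lambda X'-\lambda^p-\Omega .
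$$
Ignore $\chi$ for the moment. In the variables $(t,y)$, conjugation by the phase turns $D_t+D^p+(b\xi^j)^w$ into
$$
D_t-\Omega+\gamma\lambda y+\sum_{l=2}^p\binom pl\lambda^{p-l}D_y^l+\big(V(1+\eta/\lambda)^j\big)^w(y,D_y).
$$
The term $\gamma\lambda y$ cancels the linear part of $V$. We have $\ell'/\ell=(p-3)\gamma/4$ and $\lambda^{p-3}\ell^{-3}\asymp\gamma\ell/L$. So the operator acting on $\Psi$ is
$$
D_t+\Omega(D_z^2+z^2-1)-c_*\gamma\Gamma+\mathcal E,\qquad\Gamma=\tfrac12(zD_z+D_zz),\quad c_*=j+\tfrac{p-3}4 .
$$
Here $\mathcal E$ is a linear combination of finitely many operators $z^kD_z^l$, with coefficients $O(\gamma\ell/L+\gamma/(\lambda\ell))=o(\gamma)$.

Let $\Psi_0=\pi^{-1/4}e^{-z^2/2}$. Then $\Psi_0$ and $\Gamma\Psi_0=i(z^2-\frac12)\Psi_0$ are eigenfunctions of $D_z^2+z^2-1$, with eigenvalues $0$ and $4$. Hence
$$
\Psi=\Psi_0+\frac{c_*\gamma}{4\Omega}\Gamma\Psi_0
$$
leaves a residual of norm $O(\gamma^2/\Omega)+o(\gamma)=o(\gamma)$. Restoring $\chi$ changes the operator only where $|z|\ge L/\ell$. By \eqref{small} and the Gaussian decay, this costs $O(N^{-k})$ for every $k$.

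Finally we obtain $b_N$ by multiplying $b$ by a smooth cutoff in time. We take it supported in $(0,T_N)$, equal to $1$ on $[L/R,T_N-L/R]$, and with derivative bounded by $CR/L$. Since $\|(b\xi^j)^wU_N\|=O(\gamma N\ell)$, this adds $O(\gamma N\ell L/R)=o(1)$ to the integral in \eqref{residual}. So \eqref{residual} holds.

The function $U_N(t)$ has norm $1+o(1)$, and it is concentrated at frequencies $\lambda+O(1/\ell)=\lambda+o(N)$. This gives \eqref{transfer}. The bounds \eqref{boundsa} and \eqref{boundsb} follow from the formula for $b$ and from $X\le C\lambda^{p-1}/\gamma$.

\subsection{A sequence of resonant pulses}
It remains to treat case (a) with $p\ge4$. We raise the frequency one unit at a time. Let $J_k$, $N\le k<KN$, be consecutive intervals of length $1/(\gamma k)$ starting from $t=0$. Let $t_k$ be the left endpoint of $J_k$, and let $[0,T_N]$ be their union.

Fix a real $g_0\in C_0^\infty(0,1)$ with $\int g_0=\pi/2$. On $J_k$ put $\lambda=k$ and
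$$
g_k=\gamma k\,g_0(\gamma k(t-t_k)),\qquad\nu_k=(k+1)^p-k^p,\qquad b=\frac{2g_k(t)\cos(x-\nu_kt)}{(k+\frac12)^j}.
$$
The functions $f_l=\exp i\big((k+l)x-(k^p+l\nu_k)t\big)$ satisfy
$$
(D_t+D^p)f_l=\delta_lf_l,\qquad(b\xi^j)^wf_l=g_k(m_lf_{l+1}+m_{l-1}f_{l-1}),
$$
where
$$
\delta_l=(k+l)^p-k^p-l\nu_k,\qquad m_l=\Big(\frac{k+l+1/2}{k+1/2}\Big)^j .
$$
Thus $\delta_0=\delta_1=0$ and $m_0=1$. Only $|l|\le4$ will occur, and for these indices
$$
\delta_l=\binom p2k^{p-2}l(l-1)\big(1+O(N^{-1})\big),\qquad m_l=1+O(N^{-1}).
$$

On the coefficient vector $c=(c_l)$ of $\sum c_l(t)f_l$, the operator $D_t+D^p+(b\xi^j)^w$ acts as $\mathcal L=D_t+\Delta+g_kB$. Here $\Delta={\rm diag}(\delta_l)$, and $B\mathbf e_l=m_l\mathbf e_{l+1}+m_{l-1}\mathbf e_{l-1}$ in the standard basis. Let $\Pi$ be the projection onto the span of $\mathbf e_0,\mathbf e_1$. Let $\Delta^{-1}$ denote the inverse of $\Delta$ on the other basis vectors, extended by zero. Then
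$$
\Pi B\Delta^{-1}B\Pi={\rm diag}\big(m_{-1}^2/\delta_{-1},\,m_1^2/\delta_2\big)=\delta_2^{-1}\Pi+O(N^{1-p}).
$$

Put $\Theta=\int_{t_k}^tg_k$ and
$$
c^0=\exp\Big(\frac i{\delta_2}\int_{t_k}^tg_k^2\Big)(\cos\Theta\,\mathbf e_0-i\sin\Theta\,\mathbf e_1),\qquad c^1=-g_k\Delta^{-1}Bc^0 .
$$
We have $(D_t+g_k\Pi B)c^0=\delta_2^{-1}g_k^2c^0$. Therefore
$$
\mathbf r:=\mathcal L(c^0+c^1)=\delta_2^{-1}g_k^2c^0+(D_t+g_kB)c^1,\qquad
\Pi\mathbf r=g_k^2(\delta_2^{-1}-\Pi B\Delta^{-1}B)c^0 .
$$
Set $c^2=-\Delta^{-1}\mathbf r$ and $c=c^0+c^1+c^2$. Each factor $g_k$ and each time derivative contributes $O(\gamma N)$. Each factor $\Delta^{-1}$ or $\delta_2^{-1}$ contributes $O(N^{2-p})$. Since $p\ge4$ and $\varepsilon\le\frac14$,
$$
\mathcal Lc=\Pi\mathbf r+(D_t+g_kB)c^2=O\big(\gamma^2N^{3-p}+\gamma^3N^{7-2p}\big)=o(\gamma).
$$

The correctors $c^1,c^2$ vanish near the endpoints of $J_k$. So $\sum c_lf_l$ starts as $e^{i(kx-k^pt)}$ and ends as a unimodular multiple of $e^{i((k+1)x-(k+1)^pt)}$. After multiplication by unimodular constants, these functions join into one function $u^\circ$ on $[0,T_N]$.

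To localize in space, put $L=N^{p-2}$, $X(0)=0$ and $X'=pk^{p-1}$ on $J_k$. Take $\varphi\in C_0^\infty(-1,1)$ with $\|\varphi\|=1$, and define
$$
U_N=L^{-1/2}\varphi\Big(\frac{x-X}L\Big)u^\circ,\qquad b_N=\chi\Big(\frac{x-X}L\Big)b .
$$
The operator is differential, and $b_N=b$ near the support of $U_N$. Since $p(k+l)^{p-1}-X'=O(N^{p-2})$, the terms containing derivatives of $\varphi$ have total norm $O((N^{p-2}+\gamma)/L)=O(1)=o(\gamma)$. This proves \eqref{residual}.

At $t=0$ and $t=T_N$, the function $U_N$ is a normalized envelope of width $L$ multiplied by $e^{iNx}$ and $e^{iKNx}$ respectively. This gives \eqref{transfer}. Finally, \eqref{boundsa} follows from the formula for $b$ and from $X+2L\le Ck^{p-1}/\gamma$ on $J_k$. Proposition \ref{block} is proved.

\subsection{Proof of Theorem \ref{sharp}}
We first check that, for each $K$ and all large $N$, the function $b_N$ satisfies the bounds required in the theorem with constants independent of $K$ and $N$.

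If $\alpha+\kappa<(j-1)/(p-1)$, then \eqref{boundsa} gives
$$
\px^\kappa\Big(|\partial_x^\beta b_N(t)|+\frac{|\partial_x^\beta(b_N(t)-b_N(s))|}{|t-s|^\alpha}\Big)\le C_\beta C_KN^{\varepsilon+1-j+(p-1)(\alpha+\kappa)}.
$$
We fix $\varepsilon$ so that the exponent is negative. If $(j,\alpha,\kappa)=(p,0,1)$, then \eqref{boundsa} gives $\px|\partial_x^\beta b_N|\le C_\beta$ directly. In case (b) we have $L/R\to0$, so for large $N$
$$
|\partial_x^\beta(b_N(t)-b_N(s))|\le C_\beta C_K\gamma\min\{|t-s|,L/R\}\le C_\beta\,\omega(|t-s|).
$$
In all cases $\sup_\beta C_\beta^{-1}\|\partial_x^\beta b_N\|_{L^\infty}\to0$ as $N\to\infty$.

For $n\ge2$ put $K=n$ and $s_n=2^{-n}T$. In case (b), first choose $\gamma=\gamma_n$ so that $T_N\le s_n$. We then choose $N_n$ inductively, increasing from $N_1=1$, so large that:
\begin{itemize}
\item $T_{N_n}\le s_n$, and the uniform bounds just stated hold;
\item all the errors in Proposition \ref{block} are at most $1/n$;
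\item $|b_{N_n}|\le\frac12$, and $|\partial_x^\beta b_{N_n}|\le C_\beta/n$ for all $\beta$;
\item $\|(b_{N_n}\xi^j)^w\one_{\{|D|\le2N_{n-1}\}}\|\le1/n$ at all times.
\end{itemize}
Define $b(t,x)=\sum_nb_{N_n}(t-s_n,x)$. The $n$-th summand is supported in $s_n\le t\le s_{n-1}$ and vanishes at the endpoints. So $b$ has the property required in (a) or (b), and $a=\xi^p+b\xi^j$ satisfies (i) for every $\theta>1$.

Suppose that \eqref{CP} is locally well-posed in $\mathcal H^\infty_\theta$. Let $\tau$ and $\rho'$ correspond to $m=0$ and $\rho=1$. For large $n$ we have $s_n'=s_n+T_{N_n}\le\tau$. Let $u_n$ be the solution with $f=0$ and initial datum
$$
g^{(n)}=e^{is_nD^p}\one_{\{|D|\le2N_n\}}U_{N_n}(0).
$$
Since $a^w$ is formally self-adjoint, $\|v(t)\|\le\|v(s)\|+\int_s^t\|Pv\|\,dt'$ for sufficiently regular $v$.

On $[0,s_n]$ only the summands of index greater than $n$ are present. We apply the inequality there to $v=u_n-e^{-itD^p}g^{(n)}$, using the last condition on the $N_n$. On $[s_n,s_n']$ we apply it to $v=u_n-U_{N_n}(t-s_n)$, using \eqref{residual}. We find $\|u_n(s_n')-U_{N_n}(T_{N_n})\|\to0$. By \eqref{transfer} and \eqref{energy}, for large $n$,
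$$
\tfrac12e^{\rho'(nN_n/2)^{1/\theta}}\le\|u_n(s_n')\|_{H^0_{\rho';\theta}}\le C\|g^{(n)}\|_{H^0_{1;\theta}}\le2Ce^{(3N_n)^{1/\theta}}.
$$
This is impossible as $n\to\infty$. \qed

\section{Appendix}

We prove Theorem \ref{conj}. The decomposition into unit squares on the Fourier side is borrowed from Sj\"ostrand \cite{Sj}.

\begin{proof}[Proof of \eqref{iterated}]
Take $\varphi\in C_0^\infty((-1,1)^2)$ with $\sum_{X\in\Z^2}\varphi(\cdot-X)=1$, and put $b_X=\varphi(D_{x,\eta}-X)b$. For large $|X|$, let $X_i$ be the coordinate of largest modulus. The multiplier $\varphi(Z-X)Z_i^{-k}$ has norm at most $C^{k+1}|X|^{-k}$ on $L^\infty$. Applying it to $D_i^kb$ and optimizing in $k$, we get
$$
\|b_X\|_{L^\infty}\le Ce^{-2c\langle X\rangle^{1/\theta}}
$$
for some $c>0$. The same bound holds for $q_X$.

Let $u,v$ be bounded functions with spectra in $X+[-1,1]^2$ and $Y+[-1,1]^2$. Let $\varsigma(Z,Z')$ be the symplectic form. Up to sign, $[u,v]_\#$ is obtained by applying to $u\otimes v$ the Fourier multiplier
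$$
2i\sin\frac{h\varsigma}2=\frac{ih\varsigma}2\int_{-1}^1e^{ish\varsigma/2}\,ds
$$
and restricting to the diagonal. The difference $\varsigma(Z,Z')-\varsigma(Z-X,Z'-Y)$ is affine. Its contribution to the exponential is therefore a translation times a unimodular constant. Near the spectrum of $u\otimes v$, the remaining factors have all derivatives $O(h\langle X\rangle\langle Y\rangle)$. Hence
$$
\|[u,v]_\#\|_{L^\infty}\le Ch\langle X\rangle\langle Y\rangle\|u\|_{L^\infty}\|v\|_{L^\infty}.
$$
The spectrum of $[u,v]_\#$ lies in $X+Y+[-2,2]^2$. So the partition of unity splits $[u,v]_\#$ into at most $25$ pieces of the same type as $u$ and $v$, each with the same bound.

Apply this $k$ times to $\ad_{q_{X_k}}\cdots\ad_{q_{X_1}}b_{X_0}$, and put $\Sigma=\sum_{l=0}^k\langle X_l\rangle>k$. All the spectra that occur lie in a ball of radius $C\Sigma$. By Bernstein's inequality,
$$
|\partial^\gamma\ad_q^kb|\le C^{k+|\gamma|+1}h^k\sum_{X_0,\dots,X_k}\Sigma^{k+|\gamma|}\prod_{l=0}^k\langle X_l\rangle e^{-2c\langle X_l\rangle^{1/\theta}}.
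$$
For every integer $d\ge0$ we have
$$
\Sigma^d\le C^dd!^\theta e^{c\Sigma^{1/\theta}}\le C^dd!^\theta\prod_le^{c\langle X_l\rangle^{1/\theta}}.
$$
Taking $d=k+|\gamma|$ and summing over the $X_l$ proves \eqref{iterated}.
\end{proof}

\begin{proof}[Proof of \eqref{expansion}]
Let $K_1=K+\lceil h^{-1/\theta}\rceil$. For small $h$ we have $K_1\le3h^{-1/\theta}$. By \eqref{iterated} and the Calder\'on--Vaillancourt theorem, for $K\le k\le K_1$,
$$
\frac{s^k}{k!}\|\Op(\ad_q^kb)\|\le C(Cshk^{\theta-1})^k\le C_K(sh)^Kk^{K(\theta-1)}(C'r_0)^{k-K},
$$
with $C'$ independent of $K$. Expand $e^{sQ}Be^{-sQ}$ by Taylor's formula up to order $K_1$. The remainder obeys the above bound with $k=K_1$, multiplied by
$$
e^{2s\|Q\|}\le e^{2r_0\|Q\|(K_1-K)}.
$$
Choose $r_0$ so that $C'r_0e^{2r_0\|Q\|}\le\frac12$. Summing over $k$ gives \eqref{expansion}.
\end{proof}

\end{document}
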